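# A short proof of unique ergodicity for projective foliated bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarez proved that a projective foliated bundle over a closed negatively curved manifold, with no transverse invariant measure, has a unique harmonic measure, a unique SRB measure and a unique limit of large balls. More generally, it has a unique Gibbs measure and a unique $F$-harmonic measure for each Hölder potential $F$. We derive all five of his main theorems from one averaging lemma, whose proof uses only the shadow lemma and Lusin's theorem.

## 1. Statement

Let $B$ be a closed connected Riemannian manifold of negative curvature, $N$ its universal cover, $\Gamma=\pi_1(B)$, and $\partial$ the sphere at infinity. Fix $o\in N$. A vector $v\in T^1N$ has foot point $\pi v$ and endpoints $v_\pm\in\partial$. The geodesic flow is $g_t$.

Let $\Gamma$ act by diffeomorphisms on a closed manifold $X$. The associated foliated bundle is $M=\Gamma\backslash(N\times X)$. The foliated geodesic flow on $\Gamma\backslash(T^1N\times X)$ is $G_t(v,x)=(g_tv,x)$.

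Let $F:T^1B\to\mathbb R$ be Hölder continuous, with pressure $P$. Integrating along oriented geodesic segments, put
$$\kappa(y,z)=\exp\int_y^zF,\qquad K(y,z)=\kappa(y,z)e^{-Pd(y,z)},\qquad k_z(p)=\frac{K(p,z)}{K(p,o)}.$$
The function $k_z(p)$ extends continuously to $p\in\partial$, where it is the *Gibbs kernel*. *Ledrappier's measure* is the probability $\nu$ on $\partial$ for which the measures $\nu_z=k_z\nu$ satisfy $\gamma\nu_z=\nu_{\gamma z}$ for all $\gamma\in\Gamma$ [L3, PPS]. Put $h_0(z)=\nu_z(\partial)$, and scale the Riemannian volume $dz$ so that $\int_Bh_0\,dz=1$. A check, as in $\check\nu$, marks the same objects for $\check F(v)=F(-v)$, which also has pressure $P$.

The following definitions are those of [A1].

- A positive function on $N$ is *$F$-harmonic* if it equals $\int k_z\,d\eta$ for a finite measure $\eta$ on $\partial$.
- A probability on $M$ is *$F$-harmonic* if its leafwise densities are. That is, it lifts to $h(z,x)\,dz\,d\tau(x)$ with almost every $h(\cdot,x)$ an $F$-harmonic function.
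- A *Gibbs measure* is a $G_t$-invariant probability whose conditional measures on strong unstable plaques are absolutely continuous with respect to the unstable measures of $F$. These have the class of $d\check\nu(v_+)$.
- An *SRB measure* is a $G_t$-invariant probability whose basin has positive volume.

The main hypothesis is:

**(H)** $X=\mathbb{CP}^1$, the group $\Gamma$ acts through $\mathrm{PSL}_2(\mathbb C)$, and it preserves no probability measure on $X$.

**Theorem A.** *Under (H) there is a unique harmonic measure, a unique SRB measure, and a unique accumulation point of normalized volumes of large balls tangent to the leaves. If $B$ is a surface of nonconstant curvature and the action is quasi-Fuchsian, then the first, the projection to $M$ of the second, and the third are pairwise singular.*

**Theorem B.** *For every $X$ and $F$, Gibbs measures exist and are in canonical bijection with $F$-harmonic measures. Under (H) there is exactly one of each.*

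**Theorem C.** *Assume (H), and let $m_F$ be the $F$-harmonic measure.*

1. *The measure $m_F$ lifts to $\int\delta_z\otimes s_*\nu_z\,dz$, where $s:\partial\to X$ is measurable and $s(v_-)$ is the expanding Lyapunov direction over $v$.*
2. *If $P>0$, the normalized image in $M$ of $\int_{d(y,z)\le R}\kappa(y,z)\,\delta_{(z,x)}\,dz$ tends to $m_F$ as $R\to\infty$, uniformly in $(y,x)$.*
3. *If $P>0$, the normalization of $\sum_{d(y,\gamma y)\le R}\kappa(y,\gamma y)\,\delta_{\gamma^{-1}x}$ tends to $s_*\nu_y/h_0(y)$, for all $y$ and $x$.*

Theorems A and B are Theorems A and B of [A1]. Theorem C collects its Theorems C, D and E.

### Known proofs

The case of hyperbolic surfaces is due to Bonatti, Gómez-Mont, Viana and Vila [BG, BGV, BGVi]. Alvarez's proof starts from the positivity of the Lyapunov exponent [BGV]. It then uses Markov partitions to prove a singularity statement, and unique ergodicity of the unstable foliation to treat large balls. The bijection in Theorem B rests on [A2] and on the Fatou theorem of [A3]. Other approaches exist for harmonic measures [DK, A4] and, by Pesin theory, for SRB measures [AY].

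The central point is the uniqueness of an equivariant map from $\partial$ to $\mathrm{Prob}(X)$. There are three general routes to such statements.

- Connell and Muchnik [CM] make Gibbs classes stationary for a random walk, so that Furstenberg's theory [Fu] applies.
- Bader and Furman [BF1, BF2] use amenability and isometric ergodicity of a product of two boundaries.
- Kim and Zimmer [KZ] use amenability and Furstenberg's argument, with a continuity theorem along conical sequences in place of martingale convergence.

These methods cover far more groups and targets than we do. The bijection, the SRB measure and the large balls require further arguments.

### What is new

The theorems are Alvarez's, and the contribution is the proof. An averaged statement (Lemma 1), which follows from Lusin's theorem, is enough for the central point (§4). The same lemma gives the bijection, the positivity of the exponent and the equidistribution.

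We use no martingale, differentiation or Fatou theorem, no amenability, no Markov partition and no Pesin theory. The dynamical results we quote concern only the base $B$ and are listed in §2.

Several ingredients are classical. The shadow estimates are Sullivan's and Mohsen's, and the construction in §5 is Patterson's. Section 4 follows Furstenberg's pattern (no atoms, then contraction), and its first step is metric ergodicity in the sense of [BF1]. The drift estimate in §7 is of a kind used for random walks, as in [MT].

## 2. Facts about the base

**(F1) Distortion** [PPS, Ch. 3]. Moving $y$ and $z$ by at most $r$ changes $\log\kappa(y,z)$ by at most some $b(r)<\infty$, and $b(r)\to0$ as $r\to0$.

**(F2) The Gibbs state** [L3; PPS, Ch. 3, 5, 8]. The measure $\nu$ has full support and no atoms. The Gibbs state $\mu_F$ on $T^1B$ is a mixing $g_t$-invariant probability. It lifts to a multiple of
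$$k_{\pi v}(v_-)\,\check k_{\pi v}(v_+)\,d\nu(v_-)\,d\check\nu(v_+)\,dt.$$

**(F3) Orbit counting** (Margulis, Roblin; [PPS, Ch. 9]). If $P>0$, there is $c_F>0$ such that for all $y,z\in N$,
$$e^{-PR}\sum_{d(\gamma y,z)\le R}\kappa(\gamma y,z)\,\delta_{\gamma y}\longrightarrow c_F\check h_0(y)\,\nu_z\quad\text{weakly on }N\cup\partial .$$

**(F4) Three potentials.** There is a Hölder potential $\phi^u$ whose Gibbs state is Liouville measure [BR]. There is a Hölder potential $H$ whose Gibbs kernel is the Poisson kernel, so that $H$-harmonic means positive harmonic [AS, L1]. On a surface of nonconstant curvature, the classes of $\nu$ for $F=H,\phi^u,0$ are pairwise distinct [K1, K2, L2].

Theorem B uses only (F1) and (F2). Below, $c$ and $C$ are positive constants that may change from line to line. The symbol $\asymp$ means equality up to such constants, and dependence on $r$ is shown by a subscript.

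## 3. The averaging lemma

Put $D=1+\operatorname{diam}B$ and
$$|\gamma|=d(o,\gamma o),\qquad w(\gamma)=K(\gamma o,o),\qquad S_n=\{\gamma:\ n-D\le|\gamma|\le n+D\}.$$
For $r\ge D$, the shadow $O_r(\gamma)$ is the set of $\xi\in\partial$ such that the ray $[o,\xi)$ passes within distance $r$ of $\gamma o$. Give $\partial$ the angle metric at $o$. Shadows have three properties.

**(S1)** *The shadows $O_r(\gamma)$, $\gamma\in S_n$, cover $\partial$ with multiplicity at most $C_r$. Their diameters tend to $0$ uniformly as $n\to\infty$.*

Indeed, let $\xi_n$ be the point at distance $n$ on $[o,\xi)$. Some $\gamma o$ lies within $D$ of $\xi_n$. Conversely, $\xi\in O_r(\gamma)$ and $\gamma\in S_n$ force $d(\gamma o,\xi_n)\le2r+D$. Finally, a distant ball subtends a small angle.

**(S2)** *On $O_r(\gamma)$ we have $w(\gamma)\,k_{\gamma o}\asymp_r1$.*

Indeed, $K(z,o)\,k_z(\xi)=1$ when $z\in[o,\xi)$, and (F1) lets us move $z$ to $\gamma o$.

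**(S3)** *We have $\gamma\nu(\partial\setminus O_r(\gamma))\le\varepsilon_r$ for all $\gamma$, where $0<\varepsilon_r\to0$ as $r\to\infty$.*

Indeed, a ray that stays at distance at least $r$ from $\gamma o$ subtends a uniformly small angle there. So $\gamma^{-1}(\partial\setminus O_r(\gamma))$ has small diameter, and $\nu$ has no atoms.

Fix $r_0$ with $\varepsilon_{r_0}\le\frac12$ and write $O=O_{r_0}$. Since $\gamma\nu=k_{\gamma o}\nu$, properties (S2) and (S3) give the first estimate below, and (S1) then gives the second:
$$\nu(O(\gamma))\asymp w(\gamma),\qquad\sum_{\gamma\in S_n}w(\gamma)\asymp1.\tag{1}$$

For a function $u$ on $\Gamma$, and a measurable map $f$ from $\partial$ to a bounded separable metric space, put
$$\mathbb E_nu=\sum_{\gamma\in S_n}w(\gamma)u(\gamma),\qquad \operatorname{osc}f=\iint d\big(f(\xi),f(\zeta)\big)\,d\nu(\xi)\,d\nu(\zeta).$$

**Lemma 1.** *(a) For every Borel set $E\subset\partial$ and all $n$ and $r$,*
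$$c\,\nu(E)\le\mathbb E_n[\gamma\nu(E)]\le C_r\,\nu(E)+C\varepsilon_r .$$
*(b) For every $f$ as above, $\mathbb E_n[\operatorname{osc}(f\circ\gamma)]\to0$.*

*Proof.* (a) By (S1) and (S2), the measure $\sum_{\gamma\in S_n}w(\gamma)\,(\gamma\nu)|_{O_r(\gamma)}$ is $\asymp_r\nu$. By (S3) and (1), the parts outside the shadows have total mass at most $C\varepsilon_r$. For the lower bound take $r=r_0$.

(b) We may assume that the target has diameter at most $1$. Fix $r$. By Lusin's theorem, $f$ is continuous on a compact set $Q$ with $C_r\nu(Q^c)\le\varepsilon_r$. For large $n$, it varies by at most $\varepsilon_r$ on each $Q\cap O_r(\gamma)$ with $\gamma\in S_n$. Hence
$$\operatorname{osc}(f\circ\gamma)=\iint d\big(f(\xi),f(\zeta)\big)\,d(\gamma\nu)\,d(\gamma\nu)\le3\varepsilon_r+2\,\gamma\nu(Q^c).$$
By (a), $\limsup_n\mathbb E_n[\operatorname{osc}(f\circ\gamma)]\le C\varepsilon_r$. Let $r\to\infty$. ∎

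Suppose that $f$ is equivariant for an isometric action of $\Gamma$ on its target. Then $\operatorname{osc}(f\circ\gamma)=\operatorname{osc}f$, so $f$ is almost everywhere constant. In particular, $\nu$ is ergodic.

## 4. Uniqueness of the boundary map

A *boundary map* is a measurable map $\theta:\partial\to\mathrm{Prob}(X)$, defined $\nu$-almost everywhere, with $\theta_{\gamma\xi}=\gamma\theta_\xi$. We attach to it the measures
$$m_z=\int\theta_\xi\,d\nu_z(\xi),\qquad\text{which satisfy }\gamma m_z=m_{\gamma z}.\tag{2}$$

Represent points of $\mathbb{CP}^1$ by unit vectors, with distance $d(x,y)=|x\wedge y|\le1$. For $g\in\mathrm{PSL}_2(\mathbb C)$, let $g^-$ be its most contracted direction, and put $g^+=(g^{-1})^-$. For unitary $g$, let both be one fixed reference point. From $\det g=1$ and the singular value decomposition,
$$d(gx,gy)=\frac{d(x,y)}{\|gx\|\,\|gy\|},\qquad\|gx\|\ge\|g\|\,d(x,g^-).\tag{3}$$
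Taking $y\perp g^-$ gives the following inequality, which is trivial for unitary $g$:
$$d(gx,g^+)\,d(x,g^-)\le\|g\|^{-2}.\tag{4}$$
We write $\|\gamma\|$ and $\gamma^\pm$ for these quantities at the image of $\gamma$.

**Proposition 2.** *Assume (H), and let $\theta$ be a boundary map.*

1. *The measure $m_o$ has no atoms.*
2. *$\mathbb E_n[\mathbf 1_{\|\gamma\|\le L}]\to0$ for every $L$.*
3. *$\mathbb E_nu\to0$, where $u(\gamma)=\int d(\gamma x,\gamma^+)\,dm_o(x)$.*
4. *We have $\theta_\xi=\delta_{s(\xi)}$ for a measurable map $s$, and $\theta$ is the only boundary map.*

*Proof.* 1. The set $T$ of atoms of $m_o$ is countable. It is $\Gamma$-invariant because $\gamma m_o=m_{\gamma o}$ is equivalent to $m_o$. The map $\xi\mapsto\theta_\xi|_T$ is equivariant and takes values in the unit ball of $\ell^1(T)$, on which $\Gamma$ acts isometrically. So it is constant. Its value $m_o|_T$ is an invariant finite measure, hence zero by (H).

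2. Metrize the weak topology on $\mathrm{Prob}(X)$. By (H), $\theta$ is not constant. So the continuous function $g\mapsto\operatorname{osc}(g\theta)$ is positive, and is bounded below on the compact set $\{\|g\|\le L\}$. Since $\gamma\theta=\theta\circ\gamma$, Lemma 1(b) gives the claim.

3. By (4), for every $\delta>0$,
$$u(\gamma)\le m_o\{x:d(x,\gamma^-)<\delta\}+\delta^{-1}\|\gamma\|^{-2}.$$
By part 1 the first term is uniformly small for small $\delta$. By part 2 the average of the second tends to $0$.

4. Let $V(\xi)=\iint d(x,x')\,d\theta_\xi(x)\,d\theta_\xi(x')$. Equivariance and the triangle inequality give $\int V\,d(\gamma\nu)\le2u(\gamma)$. By Lemma 1(a),
$$c\int V\,d\nu\le2\,\mathbb E_nu\longrightarrow0.$$
So almost every $\theta_\xi$ is a Dirac mass. If $\theta'$ is another boundary map, this also applies to $\frac12(\theta+\theta')$, which forces $\theta'=\theta$. ∎

## 5. Boundary maps and $F$-harmonic measures

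In this section and the next, $X$ is arbitrary.

**Proposition 3.** *The formula $\theta\mapsto\int\delta_z\otimes m_z\,dz$, with $m_z$ as in (2), is a bijection from boundary maps to $F$-harmonic measures. Both sets are nonempty.*

*Proof.* A probability on $M$ is $F$-harmonic exactly when it lifts to $\int\delta_z\otimes m_z\,dz$ with
$$m_z=\int k_z(\xi)\,\Theta(d\xi,\cdot)\tag{5}$$
for a finite measure $\Theta$ on $\partial\times X$. The two descriptions are related by $\Theta=\int\eta_x\otimes\delta_x\,d\tau(x)$, where $\eta_x$ represents $h(\cdot,x)$. Here we normalize $h(o,x)=1$, which makes $\tau$ finite. We can choose $\eta_x$ measurably, because a continuous surjection between compact metric spaces has a Borel section.

Taking $\Theta=\int\delta_\xi\otimes\theta_\xi\,d\nu$ shows that a boundary map gives an $F$-harmonic measure, of mass $\int_Bh_0\,dz=1$.

*Injectivity.* Let $f$ be a bounded function with $\int f\,d(\gamma\nu)=0$ for all $\gamma$. Then $\int|f|\,d(\gamma\nu)\le\operatorname{osc}(f\circ\gamma)$, so $f=0$ almost everywhere by Lemma 1. Testing on a countable dense subset of $C(X)$, we see that a bounded family of measures $\theta_\xi$ is determined by the integrals $\int\theta_\xi\,d\nu_z$.

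*Surjectivity.* Take an $F$-harmonic measure in the form (5). Its lift is $\Gamma$-invariant and $m_z$ is continuous in $z$, so $\gamma m_z=m_{\gamma z}$. Let $\eta$ be the projection of $\Theta$ to $\partial$. The function $\int k_z\,d\eta=m_z(X)$ is continuous and $\Gamma$-invariant, hence bounded. By (S2) and (1),
$$\eta(O(\gamma))\le Cw(\gamma)\le C\nu(O(\gamma)).$$
Cover a compact set $Q\subset\partial$ by those shadows $O(\gamma)$, $\gamma\in S_n$, that meet it, and let $n\to\infty$. By (S1) we get $\eta(Q)\le C\nu(Q)$.

Hence $\Theta=\int\delta_\xi\otimes\theta_\xi\,d\nu$ for a bounded family of measures $\theta_\xi$, and $m_z=\int\theta_\xi\,d\nu_z$. The family $\gamma^{-1}\theta_{\gamma\xi}$ has the same integrals, so $\theta$ is equivariant. By ergodicity its mass is constant, and by our normalization the constant is $1$.

*Existence.* Fix $x\in X$ and consider the probabilities
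$$\Theta_n=\frac1{Z_n}\sum_{|\gamma|\le n}w(\gamma)\,\delta_{(\gamma o,\gamma x)}$$
on the compact space $(N\cup\partial)\times X$. By (1), the normalizing constants $Z_n$ tend to infinity. So any accumulation point $\Theta$ is carried by $\partial\times X$.

Fix $\alpha\in\Gamma$. Since $w(\alpha^{-1}\gamma)=k_{\alpha o}(\gamma o)\,w(\gamma)$, the measures $\alpha\Theta_n$ and $k_{\alpha o}\Theta_n$ differ only in terms with $\big||\gamma|-n\big|\le|\alpha|$. These have mass $O(1/Z_n)$ by (1). Thus $\alpha\Theta=k_{\alpha o}\Theta$.

Together with the identity $k_{\alpha z}(\alpha\xi)=k_{\alpha o}(\alpha\xi)\,k_z(\xi)$, this shows that (5) defines an equivariant family. After normalization it gives an $F$-harmonic measure. ∎

## 6. Boundary maps and Gibbs measures

Choose a Borel fundamental domain $\mathcal D\subset N$ that contains a neighbourhood of $o$ and lies within distance $D$ of $o$. Identify $T^1B$ with the vectors based in $\mathcal D$. For such a vector $v$, define $\gamma_n=\gamma_n(v_+)\in S_n$ by requiring that the point at distance $n$ on $[o,v_+)$ lie in $\gamma_n\mathcal D$. The distance between asymptotic rays does not increase, so
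$$d(\pi g_nv,\gamma_no)\le2D.\tag{6}$$

By (F2), the law of $(v_-,v_+)$ under $\mu_F$ has a density $q(\xi,\zeta)$ with respect to $\nu\otimes\check\nu$. It is comparable to the time that the geodesic $(\xi,\zeta)$ spends in $\mathcal D$. So $q\le C$ everywhere, and $q\ge c$ when the angle at $o$ between $\xi$ and $\zeta$ is close to a straight angle. Since $\nu$ has full support, $\int q(\xi,\zeta)\,d\nu(\xi)\ge c$ for all $\zeta$. Using also $v_+\in O(\gamma_n)$ and (1) for $\check F$, we obtain
$$\mu_F\{\gamma_n=\gamma\}\le C\check w(\gamma),\qquad\text{the conditional law of }v_-\text{ given }\gamma_n\text{ is at most }C\nu.\tag{7}$$

**Proposition 4.** *The formula $\theta\mapsto\int\delta_v\otimes\theta_{v_-}\,d\mu_F(v)$ is a bijection from boundary maps to Gibbs measures.*

*Proof.* On $T^1N\times X$ use coordinates $(\xi,\zeta,t,x)$, where $\xi=v_-$, $\zeta=v_+$, and $t$ is the Busemann function of $\xi$ at $\pi v$. The flow translates $t$. The strong unstable leaves are the sets on which only $\zeta$ varies.

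A $G_t$-invariant probability $\mu$ lifts to $\omega\otimes dt$, where $\omega$ is a $\Gamma$-invariant measure on triples $(\xi,\zeta,x)$. Covering by countably many foliation boxes and using Fubini's theorem, we see that $\mu$ is Gibbs exactly when
$$\omega\ll\Lambda(d\xi,dx)\,\check\nu(d\zeta)\quad\text{for some finite measure }\Lambda\text{ on }\partial\times X.\tag{8}$$
By (F2), the measure given by a boundary map satisfies (8) with $\Lambda=\int\delta_\xi\otimes\theta_\xi\,d\nu$. It determines $\theta$, by uniqueness of disintegration.

Conversely, let $\mu$ be Gibbs. Whether $v$ lies in the basin of $\mu_F$ depends only on $v_+$. By Birkhoff's theorem and (F2), it does for $\check\nu$-almost every $v_+$. By (8), the projection of $\mu$ to $T^1B$ is carried by this basin. Being invariant, the projection equals $\mu_F$.

So $\mu$ has equivariant fibre measures $\theta_{\xi,\zeta}$, defined $\nu\otimes\check\nu$-almost everywhere. It remains to show that they do not depend on $\zeta$.

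Let $\Lambda_\xi$ be the conditional measures of $\Lambda$ on $X$. By (8), $\theta_{\xi,\zeta}\ll\Lambda_\xi$. So for almost every $\xi$, the map $f_\xi:\zeta\mapsto\theta_{\xi,\zeta}$ takes values in the unit ball of the separable space $L^1(\Lambda_\xi)$, whose norm is total variation. Put
$$\Delta(v)=\iint\|\theta_{v_-,\zeta}-\theta_{v_-,\zeta'}\|\,d\check\nu_{\pi v}(\zeta)\,d\check\nu_{\pi v}(\zeta').$$
Total variation is $\Gamma$-invariant, so $\Delta$ is a bounded function on $T^1B$. By (6) and (F1), $\check\nu_{\pi g_nv}\le C\gamma_n\check\nu$. Invariance of $\mu_F$ and (7) now give
$$\int\Delta\,d\mu_F=\int\Delta\circ g_n\,d\mu_F\le C\int\check{\mathbb E}_n[\operatorname{osc}(f_\xi\circ\gamma)]\,d\nu(\xi),$$
where the oscillation is taken with respect to $\check\nu$. The right side tends to $0$, by Lemma 1(b) for $\check F$ and dominated convergence. Hence $\Delta=0$ almost everywhere, as required. ∎

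**Proof of Theorem B.** Propositions 3 and 4 give existence and the bijection: two measures correspond when they come from the same boundary map. Under (H), Proposition 2 gives uniqueness. ∎

From now on assume (H). The $F$-harmonic measure $m_F$ has $m_z=s_*\nu_z$. The Gibbs measure $\mu_F^+$ is the image of $\mu_F$ under $v\mapsto(v,s(v_-))$, so it is ergodic.

## 7. The basin of the Gibbs measure

For $v$ based in $\mathcal D$, let $A_n(v)\in\mathrm{PSL}_2(\mathbb C)$ be the image of $\alpha^{-1}$, where $\pi g_nv\in\alpha\mathcal D$. This is the action of $G_n$ on fibres.

**Proposition 5.** *There is $\lambda>0$ such that $\frac1n\log\|A_n(v)s(v_-)\|\to\lambda$ for $\mu_F$-almost every $v$. For $\mu_F$-almost every $v$ and Lebesgue-almost every $x$, the point $(v,x)$ lies in the basin of $\mu_F^+$.*

*Proof.* Since $s$ is equivariant, $\log\|A_n(v)s(v_-)\|$ is a Birkhoff sum of a bounded function for the ergodic map $g_1$. Let $\lambda$ be the mean of that function. By (6), $A_n(v)$ differs from $\gamma_n^{-1}$ by a left factor in a fixed finite set. Hence
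$$n\lambda=\int\log\|\gamma_n^{-1}s(v_-)\|\,d\mu_F+O(1).$$

The measure $s_*\nu$ has no atoms. So by (7) there is $\delta\in(0,1)$ such that, conditionally on any value of $\gamma_n$, we have $d(s(v_-),\gamma_n^+)\ge\delta$ with probability at least $\frac34$. On this event the integrand is at least $\log\|\gamma_n\|+\log\delta$, by (3). It is always at least $-\log\|\gamma_n\|$. Therefore
$$n\lambda\ge\frac12\int\log\|\gamma_n\|\,d\mu_F-C.$$
By (7) and part 2 of Proposition 2 for $\check F$, we have $\|\gamma_n\|\to\infty$ in probability. So the right side tends to infinity, and $\lambda>0$.

Let $dx$ be normalized area on $X$. By (3), the Jacobian of $g$ is $\|gx\|^{-4}$. It has integral $1$, so $\int\|gx\|^{-1}dx\le1$. Using (3) again,
$$\int\sum_nd\big(A_n(v)x,\,A_n(v)s(v_-)\big)\,dx\le\sum_n\|A_n(v)s(v_-)\|^{-1}<\infty$$
for almost every $v$. So for almost every $x$, the orbit of $(v,x)$ is asymptotic to that of $(v,s(v_-))$. The latter point lies in the basin of $\mu_F^+$ for almost every $v$, by Birkhoff's theorem. ∎

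The line field $s(v_-)$ is invariant and has positive exponent, so it is the expanding Lyapunov direction. This proves Theorem C(1).

## 8. Orbits and large balls

Assume $P>0$. For $y,z$ in a fixed compact subset of $N$, define a measure on $\Gamma$ by
$$W_R=W_R^{y,z}=e^{-PR}\sum_{d(\gamma y,z)\le R}\kappa(\gamma y,z)\,\delta_\gamma .$$
By (F1), every function $u\ge0$ on $\Gamma$ satisfies
$$\int u\,dW_R\le C\sum_{0\le n\le R+C}e^{P(n-R)}\,\mathbb E_nu.$$
The coefficients have bounded sum, and each tends to $0$ as $R\to\infty$. So $W_R$ has bounded mass. For the same reason, the upper bound in Lemma 1(a) and parts 2 and 3 of Proposition 2 hold with $W_R$ in place of $\mathbb E_n$.

By (S1) and (S3), $\gamma\nu-\delta_{\gamma y}\to0$ weakly on $N\cup\partial$ as $|\gamma|\to\infty$. So (F3) gives
$$\int\gamma\nu\,dW_R(\gamma)\longrightarrow c_F\check h_0(y)\,\nu_z$$
on continuous functions. By Lusin's theorem and the upper bound in Lemma 1(a), this convergence also holds on bounded measurable functions. We may therefore push forward by $s$ and obtain
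$$\int\gamma m_o\,dW_R(\gamma)\longrightarrow c_F\check h_0(y)\,m_z.$$
By part 3 of Proposition 2, the image of $W_R$ under $\gamma\mapsto\gamma^+$ has the same limit. This limit has no atoms.

Inversion $\gamma\mapsto\gamma^{-1}$ carries $W_R^{y,z}$ to $\check W_R^{z,y}$. So the image of $W_R$ under $\gamma\mapsto\gamma^-$ also converges to a measure without atoms. As $X$ is compact,
$$\lim_{\delta\to0}\ \limsup_{R\to\infty}\ \sup_xW_R\{\gamma:d(x,\gamma^-)<\delta\}=0.$$
Together with (4) and part 2 of Proposition 2, this gives $\sup_x\int d(\gamma x,\gamma^+)\,dW_R\to0$. Hence, for $\varphi\in C(X)$,
$$\int\varphi(\gamma x)\,dW_R^{y,z}(\gamma)\longrightarrow c_F\check h_0(y)\int\varphi\,dm_z\qquad\text{uniformly in }x.\tag{9}$$
Take $z=y$, replace $\gamma$ by $\gamma^{-1}$, and divide by the case $\varphi=1$. This proves Theorem C(3).

Now let $\Phi\ge0$ be continuous on $M$, and lift it to $N\times X$. Cutting $N$ into the translates $\gamma^{-1}\mathcal D$ gives
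$$I_R(y,x):=e^{-PR}\int_{d(y,z)\le R}\kappa(y,z)\,\Phi(z,x)\,dz=\int_{\mathcal D}\int\Phi(z,\gamma x)\,dW_R^{y,z}(\gamma)\,dz.$$
By (9) and dominated convergence, $I_R(y,x)\to c_F\check h_0(y)\int\Phi\,dm_F$, uniformly in $x$.

If $d(y,y')\le\delta$, then (F1) gives
$$e^{-b(\delta)-P\delta}I_{R-\delta}(y,x)\le I_R(y',x)\le e^{b(\delta)+P\delta}I_{R+\delta}(y,x).$$
So the convergence is also uniform for $y$ in the compact set $\overline{\mathcal D}$. Dividing by the case $\Phi=1$ proves Theorem C(2). ∎

## 9. Proof of Theorem A

*Harmonic measure.* When a harmonic measure is lifted to $N\times X$, its plaque densities patch to positive harmonic functions on the slices $N\times\{x\}$. By (F4), harmonic measures are therefore exactly the $H$-harmonic measures. By Theorem B there is exactly one.

*SRB measure.* Take $F=\phi^u$. By (F4) and Proposition 5, the basin of $\mu_F^+$ has full volume. Distinct measures have disjoint basins, so $\mu_F^+$ is the only SRB measure.

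*Large balls.* Take $F=0$. Its pressure is the topological entropy, which is positive, so Theorem C(2) applies.

*Singularity.* A quasi-Fuchsian action has an equivariant homeomorphism $e$ from $\partial$ onto its limit curve. The map $\xi\mapsto\delta_{e(\xi)}$ is a boundary map for every potential, so $s=e$ almost everywhere in each case.

The measures $\nu$ for $F=H,\phi^u,0$ are quasi-invariant and ergodic (§3), and by (F4) they are pairwise inequivalent. Hence they are carried by disjoint invariant Borel sets $E_1,E_2,E_3$. The three measures on $M$ then lift to measures carried by the disjoint invariant sets $N\times e(E_i)$, so they are pairwise singular. ∎

## References

[A1] S. Alvarez, Gibbs measures for foliated bundles with negatively curved leaves, *Ergodic Theory Dynam. Systems* 38 (2018); arXiv:1311.3574.

[A2] S. Alvarez, Harmonic measures and the foliated geodesic flow for foliations with negatively curved leaves, *Ergodic Theory Dynam. Systems* 36 (2016).

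[A3] S. Alvarez, A Fatou theorem for $F$-harmonic functions, arXiv:1407.0679.

[A4] S. Alvarez, Discretization of harmonic measures for foliated bundles, *C. R. Math. Acad. Sci. Paris* 350 (2012).

[AS] M. Anderson and R. Schoen, Positive harmonic functions on complete manifolds of negative curvature, *Ann. of Math.* 121 (1985).

[AY] S. Alvarez and J. Yang, Physical measures for the geodesic flow tangent to a transversally conformal foliation, arXiv:1512.01842.

[BF1] U. Bader and A. Furman, Boundaries, rigidity of representations, and Lyapunov exponents, *Proc. ICM 2014*; arXiv:1404.5107.

[BF2] U. Bader and A. Furman, Lyapunov spectrum via boundary theory I, arXiv:2504.09731.

[BG] C. Bonatti and X. Gómez-Mont, Sur le comportement statistique des feuilles de certains feuilletages holomorphes, *Monogr. Enseign. Math.* 38 (2001).

[BGV] C. Bonatti, X. Gómez-Mont and M. Viana, Généricité d'exposants de Lyapunov non-nuls pour des produits déterministes de matrices, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 20 (2003).

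[BGVi] C. Bonatti, X. Gómez-Mont and R. Vila, Statistical behaviour of the leaves of Riccati foliations, *Ergodic Theory Dynam. Systems* 30 (2010).

[BR] R. Bowen and D. Ruelle, The ergodic theory of Axiom A flows, *Invent. Math.* 29 (1975).

[CM] C. Connell and R. Muchnik, Harmonicity of Gibbs measures, *Duke Math. J.* 137 (2007); arXiv:math/0507033.

[DK] B. Deroin and V. Kleptsyn, Random conformal dynamical systems, *Geom. Funct. Anal.* 17 (2007).

[Fu] H. Furstenberg, Noncommuting random products, *Trans. Amer. Math. Soc.* 108 (1963).

[K1] A. Katok, Entropy and closed geodesics, *Ergodic Theory Dynam. Systems* 2 (1982).

[K2] A. Katok, Four applications of conformal equivalence to geometry and dynamics, *Ergodic Theory Dynam. Systems* 8 (1988).

[KZ] D. M. Kim and A. Zimmer, Measurable boundary maps and Patterson–Sullivan measures for non-Borel Anosov groups on the Furstenberg boundary, arXiv:2603.28694.

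[L1] F. Ledrappier, Ergodic properties of Brownian motion on covers of compact negatively curved manifolds, *Bol. Soc. Brasil. Mat.* 19 (1988).

[L2] F. Ledrappier, Harmonic measures and Bowen–Margulis measures, *Israel J. Math.* 71 (1990).

[L3] F. Ledrappier, Structure au bord des variétés à courbure négative, *Sémin. Théor. Spectr. Géom. Grenoble* (1994–95).

[MT] J. Maher and G. Tiozzo, Random walks on weakly hyperbolic groups, *J. Reine Angew. Math.* 742 (2018).

[PPS] F. Paulin, M. Pollicott and B. Schapira, *Equilibrium states in negative curvature*, Astérisque 373 (2015); arXiv:1211.6242.
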